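\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lie}[1]{\mathfrak{#1}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\dvg}{div}

\title{Geometric structures and complex nilmanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In every dimension and for every model, we classify, up to finite covering, the holomorphic locally homogeneous structures on compact complex manifolds with torsion canonical bundle and fundamental group of subexponential growth. The manifolds are exactly the nilmanifolds. On each one, all structures are induced from a canonical one, once the group of the model is enlarged to its normalizer. The enlargement cannot be avoided: we disprove the conjecture that all such structures on complex tori are translation invariant.
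\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

McKay \cite{McKay} determined the compact complex surfaces carrying a structure modelled on one of Lie's exotic homogeneous surfaces. The groups of these models can be arbitrarily large and need not be algebraic. Nevertheless, up to finite covering, only tori and primary Kodaira surfaces occur, and on each of them every such structure is induced from a single one, whose group is nilpotent. The proof uses the explicit form of the models and the classification of foliations on surfaces. In higher dimensions there is no comparable list of models or of manifolds.

Tori and primary Kodaira surfaces are the complex nilmanifolds of dimension two. We show that the same pattern holds in all dimensions and for all models.

\begin{theorem}\label{thm:main}
Let $M$ be a compact connected complex manifold with torsion canonical bundle. Suppose that $M$ carries a holomorphic locally homogeneous structure, with any model. Then either $\pi_1(M)$ has exponential growth, or a finite unramified covering space of $M$ is a complex nilmanifold.

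Conversely, every complex nilmanifold has trivial canonical bundle and carries a canonical locally homogeneous structure (section~\ref{sec:nil}). Every holomorphic locally homogeneous structure on it is induced from the canonical one, after the model is replaced by its universal covering space and its group by the normalizer (section~\ref{sec:normalizer}). No replacement is needed for algebraic models. For other models it can be needed, even on a torus (section~\ref{sec:tori}).
\end{theorem}

We do not assume that $M$ is K\"ahler or aspherical, or that the volume form of $M$ has any relation to the model.

The closest earlier results are the following.
\begin{enumerate}
\item Fried, Goldman and Hirsch \cite{FGH} proved that a compact \emph{affine} manifold with nilpotent holonomy and \emph{parallel} volume is complete, and is a nilmanifold up to finite covering. Benoist \cite{Benoist} studied real projective structures with nilpotent holonomy.
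\item Biswas and McKay \cite{BM} showed that a projective Calabi--Yau manifold with a holomorphic Cartan geometry is covered by an abelian variety. See \cite{BDFujiki} for related results in Fujiki's class. These arguments rely on K\"ahler geometry.
\item Dumitrescu and McKay \cite{DM} conjectured that every holomorphic locally homogeneous structure on a complex torus is translation invariant. They treated dimension two, and nilpotent model groups in all dimensions. Biswas and Dumitrescu \cite{BDTori} gave a positive answer, also for curved geometries, for the groups that they call affine. Our counterexample has a connected, closed, linear, nonalgebraic group, so such a hypothesis has to be understood to include algebraicity.
\end{enumerate}

The main step is to show that the Zariski closure of the holonomy acts transitively. For affine manifolds with parallel volume this is a theorem of Goldman and Hirsch \cite{GH}, whose cohomological proof uses the vector space structure of the model. We argue differently. The volume form of $M$ gives a holomorphic form of top degree on a finite cover of the space of orbits, so this cover is not uniruled. The Gauduchon degree grades the Lie algebra of the model. The nonpositive part of the grading would draw rational curves in the cover, so it must fix the space of orbits. This confines the developing map to an affine open set, where the grading is forced to vanish.

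\section{Definitions}

\subsection{\texorpdfstring{$(G,X)$}{(G,X)}-structures}

\begin{definition}
A \emph{model} $(G,X)$ is a connected complex manifold $X$ with a faithful, transitive, holomorphic action of a complex Lie group $G$, not necessarily connected. It is \emph{algebraic} if $G$ is a linear algebraic group acting algebraically on a variety $X$.
\end{definition}

We regard the Lie algebra $\lie g$ as an algebra of vector fields on $X$, and write $\lie g_x$ for the fields vanishing at $x$.

\begin{definition}
A \emph{holomorphic locally homogeneous structure} with model $(G,X)$, or \emph{$(G,X)$-structure}, on a connected complex manifold $M$ is a local biholomorphism $\dev\colon\tilde M\to X$ from the universal covering space, equivariant for a homomorphism $\pi_1(M)\to G$. These are the \emph{developing map} and the \emph{holonomy}; they are taken up to the action of $G$. A biholomorphism $n$ of $\tilde M$ \emph{preserves} the structure if $\dev\circ\, n=g\circ\dev$ for some $g\in G$.
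\end{definition}

Every structure lifts to one whose model is the universal covering space of $X$, acted on by all lifts of elements of $G$.

\subsection{Induced structures}

As in \cite{McKay}, an \emph{inducing morphism} $(G_0,X_0)\to(G,X)$ is a holomorphic homomorphism $G_0\to G$ with an equivariant local biholomorphism $X_0\to X$. By composition, it takes each $(G_0,X_0)$-structure to an \emph{induced} $(G,X)$-structure.

\subsection{The normalizer of a model}\label{sec:normalizer}

\begin{definition}
If $X$ is simply connected, the \emph{normalizer} $\hat G$ is the group of all biholomorphisms of $X$ that preserve $\lie g$. It contains $G$.
\end{definition}

\begin{lemma}\label{lem:normalizer}
The normalizer is a complex Lie group with finitely many components. Its Lie algebra $\hat{\lie g}$ consists of all holomorphic vector fields on $X$ that normalize $\lie g$. Every automorphism of $\hat{\lie g}$ preserving $\lie g$ and $\hat{\lie g}_x$ comes from a unique element of $\hat G$ fixing $x$. Every derivation preserving them comes from an element of $\hat{\lie g}_x$.
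\end{lemma}

\begin{proof}
Let $\tilde G$ be the simply connected group with Lie algebra $\lie g$. It acts transitively on $X$, with connected stabilizers since $X$ is simply connected. So each element of the algebraic group $\Aut(\lie g,\lie g_x)$, of automorphisms preserving $\lie g_x$, integrates to a biholomorphism fixing $x$. A biholomorphism that fixes $x$ and commutes with $\lie g$ is the identity. Hence $\hat G$ is the quotient of $\tilde G\rtimes\Aut(\lie g,\lie g_x)$ by the kernel of its action on $X$.

A vector field normalizing $\lie g$ can be made to vanish at $x$ by subtracting an element of $\lie g$. It is then determined by the derivation it induces, so lies in $\hat{\lie g}$. For the last two statements, integrate in the same way, using $\hat{\lie g}$ in place of $\lie g$. The resulting transformations preserve $\lie g$ by hypothesis.
\end{proof}

\subsection{Complex nilmanifolds}

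\begin{definition}
A \emph{complex nilmanifold} is a quotient $\Gamma\backslash N$, where $N$ is a simply connected real nilpotent Lie group with a left invariant integrable complex structure, and $\Gamma\subset N$ is a lattice.
\end{definition}

Let $N_\C$ be the simply connected complex group with Lie algebra $\lie n\otimes\C$. By integrability, $\lie n^{0,1}$ is a subalgebra. Let $H_N\subset N_\C$ be the corresponding connected subgroup, which is closed. Let $X_N=N_\C/H_N$, and let $G_N$ be the image of $N_\C$ in the biholomorphism group of $X_N$.

\section{Statements of the theorems}

In theorems~\ref{thm:holonomy} and~\ref{thm:nil} we assume one of the following, and define $G^+$ accordingly:
\begin{enumerate}
\item[(a)] $X$ is simply connected, and $G^+=\hat G$; or
\item[(b)] $(G,X)$ is algebraic, and $G^+=G$.
\end{enumerate}

\begin{theorem}\label{thm:holonomy}
Let $M$ be a compact connected complex manifold with torsion canonical bundle and a $(G,X)$-structure with virtually nilpotent holonomy group. After passing to a finite unramified covering space, $M$ is a complex nilmanifold $\Gamma\backslash N$, and there is a holomorphic homomorphism $h\colon N_\C\to G^+$ with
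\[
\dev(nm)=h(n)\dev(m)\qquad(n\in N,\ m\in\tilde M).
\]
The developing map is a covering map onto an open orbit of $h(N_\C)$.
\end{theorem}

\begin{theorem}\label{thm:nil}
Let $M=\Gamma\backslash N$ be a complex nilmanifold with $\dim M=\dim X$. The $(G,X)$-structures on $M$ correspond bijectively to the $G$-conjugacy classes of pairs $(h,x)$, where $h\colon N_\C\to G^+$ is a holomorphic homomorphism, $x\in X$, and
\[
h(H_N)\text{ fixes }x,\qquad h(N_\C)x\text{ is open},\qquad h(\Gamma)\subset G.
\]
The developing map is $n\mapsto h(n)x$. All left translations by $N$ preserve the structure just when $h(N)\subset G$. This always holds for algebraic models.
\end{theorem}

\begin{theorem}\label{thm:tori}
Every complex torus of dimension $n\ge3$ that maps holomorphically onto an elliptic curve carries a $(G,\C^n)$-structure that is not translation invariant. Here $G$ is a closed, connected, solvable complex subgroup of the affine group of $\C^n$.
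\end{theorem}

\section{An exotic structure on tori}\label{sec:tori}

\begin{example}\label{ex:tori}
Pick $\tau\in\C\setminus\R$ and let $\Lambda=\Z+\tau\Z$. On $\C^n$ take coordinates $(z,w_1,w_2,w')$, with $w'\in\C^{n-3}$. Let $G$ be the group of maps
\[
(z,w_1,w_2,w')\longmapsto
\left(z+t,\ e^{s}w_1+v_1,\ e^{2\pi it+\tau s}w_2+v_2,\ w'+v'\right),
\]
for $t,s,v_1,v_2\in\C$ and $v'\in\C^{n-3}$. The real parts of $s$ and $\tau s$ determine $s$. So these parameters embed $G$ as a closed subgroup of the affine group. It is connected, solvable and transitive on $\C^n$.

An element of $G$ is a translation just when $s=2\pi im$ for an integer $m$ and $t+\tau m\in\Z$. So the translations belonging to $G$ are exactly those in $\Lambda\times\C^{n-1}$.
\end{example}

\begin{proof}[Proof of theorem~\ref{thm:tori}]
Suppose that $M=\C^n/\Gamma$ maps onto $\C/\Lambda$. After a translation and a linear change of coordinates, the map is the coordinate $z$. Then $\Gamma\subset\Lambda\times\C^{n-1}\subset G$. So the identity map of $\C^n$ is the developing map of a $(G,\C^n)$-structure on $M$. A translation preserves this structure just when it belongs to $G$, that is, just when its first coordinate lies in $\Lambda$.
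\end{proof}

All translations normalize $G$, as theorem~\ref{thm:nil} predicts.

\section{Nilpotent models and nilmanifolds}\label{sec:nil}

\begin{example}\label{ex:canonical}
Let $M=\Gamma\backslash N$ be a complex nilmanifold. The orbit map $N\to X_N$ is an $N$-equivariant local biholomorphism. It defines the \emph{canonical} $(G_N,X_N)$-structure on $M$. The group $H_N$ acts unipotently on the tangent space at the base point. So $X_N$ has an invariant holomorphic volume form, and $M$ has trivial canonical bundle.

On a torus the canonical structure is the translation structure. On a primary Kodaira surface, $G_N$ is the complex Heisenberg group, called $G_0$ in \cite{McKay}.
\end{example}

The next lemma is essentially known; compare \cite{FGH,DM}. We include its proof.

\begin{lemma}\label{lem:complete}
Let $(L,X)$ be a model with $L$ connected and nilpotent and $X$ simply connected. On a compact connected manifold $M$, every $(L,X)$-structure has bijective developing map. The holonomy embeds $\pi_1(M)$ as a lattice in a simply connected real subgroup $N\subset L$, which acts simply transitively on $X$.
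\end{lemma}

\begin{proof}
First, $L$ is simply connected. Indeed, an element of the kernel of $\tilde L\to L$ is central and lies in a stabilizer, which is connected. So it is $\exp y$ for a central $y\in\lie l_x$. Such a vector field vanishes everywhere.

Let $\lie l=\lie l^1\supset\lie l^2\supset\cdots$ be the lower central series, with connected subgroups $L^j$. Pull $\lie l$ back to $\tilde M$. We prove by descending induction that the real flows of the elements of $\lie l^j$ are complete. Suppose this for $\lie l^{j+1}$. By Palais' theorem \cite{Palais}, $L^{j+1}$ acts on $\tilde M$, and $\dev$ is equivariant.

Take $y\in\lie l^j$. The affine space $y+\lie l^{j+1}$ is $\Ad L$-invariant. So a partition of unity gives a smooth $\pi_1(M)$-equivariant map $\eta\colon\tilde M\to y+\lie l^{j+1}$. The vector field $m\mapsto\eta(m)_m$ descends to $M$, so is complete. Let $c(t)$ be one of its flow lines. Then $\dev c(t)=g(t)\dev c(0)$, where $g'g^{-1}=\eta(c(t))$ and $g(0)=1$. We have $g(t)=k(t)\exp(ty)$ with $k(t)\in L^{j+1}$. So $k(t)^{-1}c(t)$ is a flow line of $y$ defined for all time.

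Hence $L$ acts on $\tilde M$, transitively since its orbits are open. The equivariant map $\dev$ is then a covering map, so is bijective.

Now $\pi_1(M)$ is a discrete subgroup of $L$, so is a lattice in a connected subgroup $N$ \cite[chapter II]{Raghunathan}. Both $X$ and $N$ are contractible with compact quotient by $\pi_1(M)$, so they have the same real dimension. The lattice acts properly on $X$, so $N$ does too. The stabilizers in $N$ are compact, hence trivial. So the orbits of $N$ are open, and there is only one.
\end{proof}

In particular $N\to X_N$ is a biholomorphism. We also need to know that the complex manifold determines the action of $N$.

\begin{lemma}\label{lem:unique}
Suppose that a complex nilmanifold is written in two ways, as $\Gamma\backslash N$ and $\Gamma\backslash N'$, where $\Gamma$ is the group of deck transformations. Then $N$ and $N'$ are the same group of biholomorphisms of the universal covering space.
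\end{lemma}

\begin{proof}
By Malcev's theorem \cite{Raghunathan}, the identity of $\Gamma$ extends to an isomorphism $N\to N'$. The variety $X_{N'}$ is a quotient of a unipotent group, so is affine. So there is a unipotent representation $\rho$ of $N'$ on a complex vector space $W$, with an $N'$-equivariant holomorphic embedding $F\colon\tilde M\to W$.

Identify $\tilde M$ with $N$, and view $\rho$ as a representation of $N$. The function $\psi(n)=\rho(n)^{-1}F(n)$ descends to $\Gamma\backslash N$. Since $F$ is holomorphic,
\[
v\psi+\rho(v)\psi=0\qquad\text{for all left invariant }v\in\lie n^{0,1}.
\]
The average $\psi_0$ of $\psi$ over $\Gamma\backslash N$ satisfies $\rho(v)\psi_0=0$. So $\psi-\psi_0$ solves the same equations and has average zero. Take a basis in which the $\rho(v)$ are strictly triangular. One after another, the components of $\psi-\psi_0$ are holomorphic, so constant, so zero. Therefore $F(n)=\rho(n)\psi_0$, and $F$ is $N$-equivariant too.
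\end{proof}

\section{Principal bundles over compact manifolds}\label{sec:key}

This section proves the following proposition. Write $K_Y$ for the canonical bundle of $Y$.

\begin{proposition}\label{prop:key}
Let $J$ be a connected linear algebraic group, $Y=J/I$ a homogeneous variety, and $Z\subset J$ a connected nilpotent algebraic subgroup. Let $P\to M$ be a holomorphic principal $Z$-bundle over a compact connected complex manifold, with $Z$ acting on the left. Suppose that there are
\begin{enumerate}
\item a $Z$-equivariant holomorphic submersion $\Phi\colon P\to Y$, and
\item a $Z$-invariant, nowhere vanishing, holomorphic section $\sigma$ of $\Phi^*K_Y$.
\end{enumerate}
Then $\Phi(P)$ is a single $Z$-orbit.
\end{proposition}

We keep these hypotheses throughout the section. Note that $P$ is connected. Recall that $Z=T\times U$, with $T$ a central torus and $U$ unipotent, and that every nonzero algebraic $Z$-module contains a semi-invariant vector \cite{Borel}.

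\subsection{Weights}

A choice of Gauduchon metric on $M$ gives each holomorphic line bundle a real degree, additive under tensor product. A line bundle with a nonzero holomorphic section has degree $\ge0$, with equality just when that section has no zeros \cite{Gauduchon}, \cite[section 1.3]{LT}.

Let $Z$ act on functions by $(z\cdot a)(p)=a(z^{-1}p)$. The holomorphic functions on $P$ that are semi-invariant with character $\chi$ are the sections of a line bundle $L_\chi$ on $M$. The map $\chi\mapsto\deg L_\chi$ is additive. So there is an element $\xi\in\lie t$, a real combination of cocharacters, with
\[
\deg L_\chi=\langle\chi,\xi\rangle\qquad\text{for all }\chi.
\]
The \emph{weights} of an algebraic $Z$-module are the eigenvalues of $\xi$. They are real, and the weight spaces are submodules. In particular the Lie algebra $\lie j$ of $J$ is graded by weight. Let $\lie q\subset\lie j$ be the sum of the weight spaces of weight $\le0$. It contains the Lie algebra $\lie z$ of $Z$.

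Call a holomorphic function on $P$ \emph{finite} if it lies in a finite dimensional $Z$-invariant space of functions on which $Z$ acts algebraically.

\begin{lemma}\label{lem:weights}
All weights of finite functions are $\ge0$. If $W$ is a finite dimensional $Z$-module of finite functions of weight $0$, then the image of the evaluation map $P\to W^*$ is a single $Z$-orbit.
\end{lemma}

\begin{proof}
Each nonzero weight space contains a semi-invariant, which is a nonzero section of some $L_\chi$. So its weight is $\ge0$, and if the weight is $0$ the semi-invariant vanishes nowhere.

Let $V\subset W^*$ be the Zariski closure of the image. It is irreducible, and $\C[V]$ embeds in the finite functions of weight $0$. The ideal of a proper closed invariant subset of $V$ contains a nonzero semi-invariant. So the image avoids every such subset. Every point of the image therefore has dense orbit in $V$, and there is only one dense orbit.
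\end{proof}

\subsection{The space of orbits}

Let $k$ be the dimension of the generic $Z$-orbit in $Y$, and let $\nu=\dim Y-k$. Let $B$ be a smooth projective model of the field $\C(Y)^Z$. By Rosenlicht's theorem \cite{Rosenlicht}, $\dim B=\nu$, and on a Zariski open set the fibers of the rational map $q\colon Y\dashrightarrow B$ are the orbits. The map $q\circ\Phi$ descends to a dominant meromorphic map $f\colon M\dashrightarrow B$.

The $k$-vector fields $z_1\wedge\dots\wedge z_k$ on $Y$, with $z_i\in\lie z$, span a nonzero $Z$-module on which $T$ acts trivially. Pick a nonzero $Z$-invariant element $\zeta$ of this module. Pick also a nonzero rational $\nu$-form $\beta$ on $B$. At a generic point, $\zeta$ spans the top exterior power of $\ker dq$. So
\[
q^*\beta=\iota_\zeta s
\]
for a unique rational section $s$ of $K_Y$, which is $Z$-invariant. Write $\sigma=u\,\Phi^*s$. Then $u$ is $Z$-invariant, so is a meromorphic function on $M$. Let
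\[
\Omega=u\,f^*\beta .
\]
The pullback of $\Omega$ to $P$ is obtained by contracting $\sigma$ with $\zeta$ and pulling back by $d\Phi$. So $\Omega$ is a nonzero \emph{holomorphic} $\nu$-form on $M$.

\begin{lemma}\label{lem:base}
The function $u$ is algebraic over $\C(B)$. Let $B'$ be a smooth projective model of $\C(B)(u)$. Then $\beta'=u\beta$ is a holomorphic $\nu$-form on $B'$. In particular, a very general point of $B'$ lies on no rational curve.
\end{lemma}

\begin{proof}
Blow up $M$ so that $f$ is holomorphic. Over a Zariski open subset of $B$, the map $f$ is a proper submersion and $\beta$ has neither zeros nor poles. There $u$ is holomorphic, because $\Omega$ is. So $u$ is constant on the components of the fibers. It descends to the Stein factorization of $f$, and so is algebraic over $\C(B)$.

Blow up further so that the induced map $f'\colon M\to B'$ is holomorphic. It is surjective, and $f'^*\beta'=\Omega$. Suppose that $\beta'$ has a pole of order $b\ge1$ along a prime divisor. Some prime divisor of the blown up manifold dominates that divisor. Near its general point, $f'$ has the form $(x_1^a,x_2,\dots,x_\nu)$ in suitable coordinates, with $a\geq 1$. Then $f'^*\beta'$ has order $a-1-ab<0$ there, a contradiction.

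A variety with a nonzero holomorphic form of top degree is not uniruled. Its rational curves then lie in a countable union of proper subvarieties \cite[section IV.1]{Kollar}.
\end{proof}

\begin{lemma}\label{lem:divisor}
Let $D\subset Y$ be a $Z$-invariant prime divisor meeting $\Phi(P)$. Then $D$ is a component of the divisor of a $Z$-invariant rational function.
\end{lemma}

\begin{proof}
If not, the valuation of $D$ is trivial on $\C(B)$, so $q$ maps $D$ dominantly to $B$. The $Z$-orbits in $D$ then have dimension at most $\dim D-\nu=k-1$. So $\zeta$ vanishes along $D$, and $\Omega$ vanishes at every point of the nonempty divisor $E=\Phi^{-1}(D)/Z\subset M$.

As $\Phi$ is a submersion, $\Phi^{-1}(D)\to D$ is an open map. So each component of $E$ dominates $B$, and hence $B'$. At a general point of $E$, the map $f'$ is therefore defined and is a submersion, and $\beta'$ is nonzero at the image point. So $\Omega=f'^*\beta'$ does not vanish there, a contradiction.
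\end{proof}

\subsection{Vector fields of nonpositive weight}

Call a function on $P$ \emph{basic} if, near each point, it is the pullback of a function on an open subset of $Y$. The Lie algebra $\lie j$ acts on basic holomorphic functions by derivations, $Z$-equivariantly.

Since $u$ is algebraic over $\C(B)$, the section $\sigma$ is locally constant along the generic fibers of $\Phi$, and so along all fibers. Thus $\sigma$ is locally the pullback of a holomorphic volume form on an open subset of $Y$. Each $y\in\lie j$ then has a divergence $\dvg y$ with respect to $\sigma$. This is a basic holomorphic function on $P$. The map $y\mapsto\dvg y$ is linear and $Z$-equivariant.

\begin{lemma}\label{lem:q}
Every element of $\lie q$ annihilates every $Z$-invariant rational function on $Y$.
\end{lemma}

\begin{proof}
Let $\mathcal A$ be the algebra of basic finite functions of weight $0$. By lemma~\ref{lem:weights} there are no finite functions of negative weight. So
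\begin{equation}\label{eq:stable}
y\mathcal A\subset\mathcal A\quad\text{and}\quad\dvg y\in\mathcal A\qquad\text{for all }y\in\lie q.
\end{equation}

View $\sigma$ as a map from $P$ to the total space of $K_Y$, and let $\Sigma$ be the Zariski closure of its image. It is irreducible. The fiber coordinate relative to $s$ is a rational function on $\Sigma$, and it pulls back to $u$. So there is a rational map $q'\colon\Sigma\dashrightarrow B'$ such that $q'\circ\sigma$ is the map induced by $f'$.

Take $p\in P$ very general, and let $x=\Phi(p)$. We can assume that $q$ is defined at $x$ and $q'$ at $\sigma(p)$, that $B'\dashrightarrow B$ is defined at $q'(\sigma(p))$, and that no rational curve passes through $q'(\sigma(p))$. Such points $p$ are dense. So it suffices to show that $dq_x(y_x)=0$ for each $y\in\lie q$.

Let $W\subset\mathcal A$ be a finite dimensional $Z$-submodule. By lemma~\ref{lem:weights}, the image of $P\to W^*$ is one orbit. So there is $z\in\lie z$ with $((y-z)a)(p)=0$ for all $a\in W$. These $z$ form a nonempty affine subspace of $\lie z$, which shrinks as $W$ grows. Hence one $z$ serves for all of $\mathcal A$. Since $z\in\lie q$ and $dq_x(z_x)=0$, we can replace $y$ by $y-z$, and assume that
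\[
(ya)(p)=0\qquad\text{for all }a\in\mathcal A.
\]
By \eqref{eq:stable}, $(y^ja)(p)=0$ for all $j\ge1$ and $a\in\mathcal A$. Regard basic functions near $p$ as functions near $x$. Then each $a\in\mathcal A$ is constant along the flow line $\exp(ty)x$, for small $t$. In particular $\dvg y$ equals a constant $c$ along it. Therefore
\[
\sigma(\exp(ty)x)=e^{ct}\exp(ty)_*\sigma(x)\qquad\text{for small }t.
\]

The group $J\times\C^\times$ acts algebraically on the total space of $K_Y$, with the second factor scaling the fibers. Let $C$ be the Zariski closure in it of the one parameter subgroup $(\exp(ty),e^{ct})$. The last equation shows that $C\cdot\sigma(p)\subset\Sigma$. As a connected commutative linear algebraic group, $C$ is isomorphic to $\C^i\times(\C^\times)^j$ for some $i,j$. The rational map
\[
C\dashrightarrow B',\qquad g\longmapsto q'(g\cdot\sigma(p)),
\]
is defined at the identity. If it were nonconstant, its restriction to some line through the identity would give a rational curve through $q'(\sigma(p))$. So it is constant. Hence $q$ is constant along $\exp(ty)x$, and $dq_x(y_x)=0$.
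\end{proof}

\subsection{An affine open set}

\begin{lemma}\label{lem:affine}
Some $Z$-invariant affine Zariski open subset of $Y$ contains $\Phi(P)$.
\end{lemma}

\begin{proof}
Write $R_u$ for the unipotent radical. By the theorem of Borel and Tits \cite{BT}, applied in $J/R_u(J)$, there is a parabolic subgroup $R\subset J$ with $I\subset R$ and $R_u(I)\subset R_u(R)$. Choose Levi factors $I_0\subset R_0$ of $I$ and $R$. Then $R/I$ is the quotient of the affine variety $R_0\times\left(R_u(R)/R_u(I)\right)$ by a free action of the reductive group $I_0$. So $R/I$ is affine. Hence
\[
\varpi\colon Y\to F=J/R
\]
is an affine morphism onto a flag variety, with smooth connected fibers. If $F$ is a point we are done, so suppose that it is not.

The Lie algebra $\lie j$ acts on $F$ through its semisimple quotient. It therefore acts on the sections of every line bundle on $F$, compatibly with products, and $\xi$ acts diagonalizably with real eigenvalues. In the highest weight space of $\xi$ on $H^0(F,K_F^{-1})$, pick a $Z$-semi-invariant section $t\neq0$. Factor it as $t=t_1\cdots t_r$, where $t_i$ is a section of a line bundle $\mathcal L_i$ defining a prime divisor $D_i$.

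Each $D_i$ is $Z$-invariant, so $t_i$ is an eigenvector of $\xi$. Moreover $t_i$ has the highest weight in $H^0(F,\mathcal L_i)$; otherwise we could replace $t_i$ and raise the weight of the product. So the elements of $\lie j$ of positive weight annihilate $t_i$.

Suppose that the prime divisor $\varpi^{-1}D_i$ meets $\Phi(P)$. By lemmas~\ref{lem:divisor} and~\ref{lem:q}, the vector fields in $\lie q$ are tangent to it. So $\lie q$ preserves the line $\C t_i$. But then all of $\lie j$ preserves that line, and $D_i$ is $J$-invariant. This is impossible, since $F$ is homogeneous.

Thus $\Phi(P)\subset\varpi^{-1}\{t\ne0\}$. This open set is $Z$-invariant, and it is affine because $K_F^{-1}$ is ample.
\end{proof}

\begin{proof}[Proof of proposition~\ref{prop:key}]
Let $Y_0$ be the affine open set of lemma~\ref{lem:affine}. Pulling back by $\Phi$, and trivializing by $\sigma$, embeds each of the $Z$-modules
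\[
\C[Y_0],\qquad H^0(Y_0,K_Y),\qquad H^0(Y_0,K_Y^{-1})
\]
in the finite functions on $P$. So all of their weights are $\ge0$.

The functions of positive weight therefore span a proper ideal of $\C[Y_0]$. Let $x\in Y_0$ be a zero of this ideal. The vector field $\xi$ vanishes at $x$. The fibers of $K_Y$ and of $K_Y^{-1}$ at $x$ are $\xi$-equivariant quotients of the modules above. So both have weight $\ge0$, and so both have weight $0$.

The cotangent space $\lie m_x/\lie m_x^2$ also has weights $\ge0$. Their sum is the weight of $K_Y$ at $x$, so they all vanish. Then $\xi$ acts trivially on each $\lie m_x^j/\lie m_x^{j+1}$. Its action on $\C[Y_0]$ is diagonalizable, and $\bigcap_j\lie m_x^j=0$. So all of $\C[Y_0]$ has weight $0$.

Finally, apply lemma~\ref{lem:weights} to a finite dimensional $Z$-submodule that generates the algebra $\C[Y_0]$.
\end{proof}

\section{Nothing but nilmanifolds}

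We now apply proposition~\ref{prop:key} to the holonomy. For a nonalgebraic model, the Zariski closure of the holonomy need not act on $X$. We let it act on the variety of isotropy subalgebras instead.

\begin{lemma}\label{lem:hull}
Assume the hypotheses of theorem~\ref{thm:holonomy}. After passing to a finite covering space of $M$, there is a closed complex subgroup $\hat Z\subset G^+$ such that
\begin{enumerate}
\item $\hat Z$ contains the holonomy group and has nilpotent Lie algebra;
\item each point of $\dev(\tilde M)$ has open $\hat Z$-orbit, and its stabilizer in $\hat Z$ has finitely many components.
\end{enumerate}
\end{lemma}

\begin{proof}
Passing to a finite covering space, we can assume that $K_M$ is trivial, and that the holonomy group is nilpotent and lies in the identity component $A$ of $G^+$.

\emph{Algebraic models.} Let $J=A$ and $Y=X$. Let $Z$ be the Zariski closure of the holonomy group, which we make connected by a further finite covering. Form the flat principal bundle $P=Z\times_{\pi_1(M)}\tilde M$, and let $\Phi(z,m)=z\dev(m)$. A holomorphic volume form on $M$ provides $\sigma$. By proposition~\ref{prop:key}, we can take $\hat Z=Z$.

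\emph{Simply connected models.} Write $\lie a=\hat{\lie g}$ for the Lie algebra of $A$, and $\lie c$ for its center. Let $J\subset\Aut(\lie a)$ be the Zariski closure of $\Ad A$. It is connected, and it preserves $\lie g$. By Chevalley's theorem on commutators \cite[section 7]{Borel},
\begin{equation}\label{eq:commutator}
[\lie j,\lie j]\subset\ad\lie a.
\end{equation}
Let $\varphi(x)=\lie a_x$. This is an $A$-equivariant holomorphic map from $X$ to a Grassmannian of subspaces of $\lie a$. Let $Y$ be the $J$-orbit containing $\varphi(X)$, and let $I_x\subset J$ be the stabilizer of $\varphi(x)$. By lemma~\ref{lem:normalizer}, the Lie algebra of $I_x$ is
\begin{equation}\label{eq:isotropy}
\lie i_x=\ad\lie a_x+(\ad \lie a\cap \lie i_x)\subset\ad\lie a,
\quad\text{and in fact}\quad \lie i_x=\ad\lie a_x .
\end{equation}
Indeed, each element of $\lie i_x$ is a derivation of $\lie a$ preserving $\lie g$ and $\lie a_x$, and conversely $\ad\lie a_x$ preserves $\lie a_x$.

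By \eqref{eq:isotropy}, the kernel of $d\varphi_x$ is $(\lie a_x+\lie c)/\lie a_x$, and its cokernel is $\lie j/\ad\lie a$. Nonzero elements of $\lie c$ vanish nowhere. So there is an exact sequence of $A$-equivariant vector bundles
\[
0\to X\times\lie c\to TX\to\varphi^*TY\to X\times(\lie j/\ad\lie a)\to0 .
\]
The group $A$ acts trivially on $\lie c$, and by \eqref{eq:commutator} also on $\lie j/\ad\lie a$. Hence $K_X\cong\varphi^*K_Y$, equivariantly for $A$.

Let $Z\subset J$ be the Zariski closure of the adjoint image of the holonomy group. It is nilpotent, and after a finite covering it is connected. Let
\[
P=Z\times_{\pi_1(M)}\tilde M,\qquad\Phi(z,m)=z\,\varphi(\dev m).
\]
A holomorphic volume form on $M$ gives an invariant, nowhere vanishing section $\sigma$ of $\Phi^*K_Y$.

We check that $\Phi$ is a submersion. The closed normal subgroup $[J,J]\,I_x\,Z$ of $J$ does not depend on $x$. The quotient of $J$ by it is a linear algebraic group, so is affine. The map $\varphi\circ\dev$ induces a holomorphic map from $M$ to this quotient, which must be constant. But $\varphi(\dev\tilde M)$ is Zariski dense in $Y$, because $\Ad A$ is Zariski dense in $J$. So the quotient is trivial. By \eqref{eq:commutator} and \eqref{eq:isotropy}, $\lie j=\ad\lie a+\lie z$, which is the required surjectivity of $d\Phi$.

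By proposition~\ref{prop:key}, the $Z$-orbit of $\varphi(x)$ is open for each $x\in\dev(\tilde M)$. In other words,
\begin{equation}\label{eq:open}
\lie j=\lie z+\ad\lie a_x .
\end{equation}
Let $\hat Z=\{g\in\hat G:\Ad g\in Z\}$. It contains the holonomy group. Its Lie algebra $\hat{\lie z}$ is a central extension of a subalgebra of $\lie z$, so is nilpotent. Given $y\in\lie a$, use \eqref{eq:open} to find $y_0\in\lie a_x$ with $\ad(y-y_0)\in\lie z$. Then $y-y_0\in\hat{\lie z}$ has the same value at $x$ as $y$. So the $\hat Z$-orbit of $x$ is open. By lemma~\ref{lem:normalizer}, $\Ad$ identifies the stabilizer of $x$ in $\hat Z$ with the algebraic group $Z\cap I_x$, which has finitely many components.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:holonomy}]
Take $\hat Z$ as in lemma~\ref{lem:hull}. The connected set $\dev(\tilde M)$ lies in a single open orbit $X'$ of the identity component of $\hat Z$. The holonomy group preserves $X'$.

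Let $X''$ be the universal covering space of $X'$. Consider the Lie group of all lifts to $X''$ of the elements of $\hat Z$ preserving $X'$. It is transitive on the connected manifold $X''$, and its stabilizers have finitely many components. So it has finitely many components. Its identity component $L$ is nilpotent.

The developing map lifts to $X''$. After one more finite covering of $M$, we obtain an $(L,X'')$-structure. By lemma~\ref{lem:complete}, $\tilde M=X''$, and $\pi_1(M)$ is a lattice $\Gamma$ in a simply connected nilpotent group $N\subset L$ acting simply transitively by biholomorphisms. So $M=\Gamma\backslash N$ is a complex nilmanifold.

The inclusion $N\subset L$ extends to a holomorphic homomorphism $N_\C\to L$. Let $h$ be its composition with $L\to\hat Z\subset G^+$. The developing map is the covering map $X''\to X'$, and it is equivariant for $h$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:nil}]
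A pair $(h,x)$ as in the statement gives an inducing morphism $(G_N,X_N)\to(G^+,X)$. The induced structure has developing map $n\mapsto h(n)x$. Its holonomy lies in $G$, so it is a $(G,X)$-structure.

Conversely, take any $(G,X)$-structure on $M=\Gamma\backslash N$. The canonical bundle is trivial and the holonomy is nilpotent, so theorem~\ref{thm:holonomy} applies. It makes $\dev$ equivariant for a simply transitive nilpotent group in which a finite index subgroup of $\Gamma$ is a lattice. By lemma~\ref{lem:unique}, that group is $N$. Let $x=\dev(1)$. Since $\dev$ is holomorphic, $h(H_N)$ fixes $x$. Since $\dev$ is a local biholomorphism, the orbit of $x$ is open.

An element of $G^+$ is determined by its restriction to the open set $\dev(\tilde M)$. So $\dev$ determines $h$, and $h|_\Gamma$ is the holonomy. For the same reason, $n\in N$ preserves the structure just when $h(n)\in G$.
\end{proof}

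\begin{proof}[Proof of theorem~\ref{thm:main}]
Lift the structure so that $X$ is simply connected. Suppose that $\pi_1(M)$ does not have exponential growth. A finite index subgroup has holonomy in the identity component $A$ of $\hat G$. Its image in $\Ad A$ is a finitely generated linear group which does not have exponential growth. By the theorems of Tits, Milnor and Wolf \cite{Tits,Milnor,Wolf}, this image is virtually nilpotent. The kernel of $\Ad$ is central in $A$, so the holonomy group is virtually nilpotent. Apply theorem~\ref{thm:holonomy}.

The remaining statements are example~\ref{ex:canonical} and theorems~\ref{thm:nil} and~\ref{thm:tori}.
\end{proof}

\begin{remark}
Neither hypothesis can be dropped. Linear Hopf manifolds are affine manifolds with cyclic fundamental group, whose canonical bundle is not torsion in dimension two or more. Compact quotients of $\operatorname{SL}(2,\C)$ by lattices have trivial canonical bundle and fundamental group of exponential growth. Nor need the developing map be onto: an elliptic curve $\C^\times/\lambda^{\Z}$ develops onto $\C^\times\subset\C$.
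\end{remark}

\section{Conclusion}

Among compact complex manifolds with torsion canonical bundle and fundamental group of subexponential growth, a holomorphic locally homogeneous structure exists on some finite covering space just when the manifold is finitely covered by a nilmanifold. However large the model is, the structures on a nilmanifold are given by homomorphisms from one nilpotent group. Nonalgebraic models give no new manifolds in this class. They do give a new phenomenon: the nilpotent group may only normalize the group of the model.

We have not treated curved Cartan geometries, or holonomy of exponential growth. Section~\ref{sec:key} uses nilpotence twice: to make the weight spaces into submodules, and to find the invariant multivector field $\zeta$. Both uses fail for general solvable groups. It would be interesting to know whether the Zariski closure of the holonomy is transitive on the developing image, for every algebraic model, whenever the canonical bundle is torsion.

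\end{document}
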